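\documentclass{SciPost}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}{\Large \textbf{
Exact static structure factor of the Lieb--Liniger model\\ at all momenta out of equilibrium
}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
We compute the static structure factor of the repulsive Lieb--Liniger gas in the thermodynamic limit, at every momentum and every coupling, for all generalized Gibbs ensembles whose one-particle weight is the inverse of a polynomial. The sum over form factors is replaced by the resolvent of an explicit operator acting on finitely many oscillators. For the steady state of the interaction quench from a condensate we solve this problem explicitly. The structure factor is a rapidly convergent series of continued fractions and Bessel functions, and the local $K$-body correlators equal $I_{2K-1}(8/\sqrt\gamma)/I_1(8/\sqrt\gamma)$.
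}

\vspace{10pt}
\noindent\rule{\textwidth}{1pt}
\tableofcontents
\noindent\rule{\textwidth}{1pt}
\vspace{10pt}

\section{Introduction}

The Lieb--Liniger Hamiltonian \cite{LL}
\begin{equation}\label{H}
H=-\sum_{j=1}^N\partial_{x_j}^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0,
\end{equation}
describes bosons with contact repulsion on a ring of length $L$. Its eigenstates and thermodynamics have been known for decades \cite{LL,YY}. Two-point functions at finite entropy density are much harder, because their spectral sums contain arbitrarily many particle-hole pairs.

De Nardis and Panfil \cite{DNP} carried out this sum in the limit of zero momentum. For a generalized Gibbs ensemble (GGE) with particle, hole and total rapidity densities $\rho_p,\rho_h,\rho_t$ they found
\begin{equation}\label{DNPresult}
S(k)=(2\pi)^2\int\rd\lambda\,\rho_p(\lambda)\rho_h(\lambda)\rho_t(\lambda)+O(k^2).
\end{equation}
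Later work extended this to all conserved densities on the Euler scale \cite{DS} and to diffusive corrections \cite{DBD}. At finite momentum there are expansions to order $1/c^2$ \cite{GE} and at low density \cite{Granet}. There are also series of multiple integrals \cite{KBI} and long-distance expansions at thermal equilibrium \cite{KMS}. Correlators at a single point can be obtained by solving linear integral equations \cite{Pozsgay,BPC}. Results valid at all momenta have recently appeared for the simpler gas of quantum hard rods \cite{GP,rods}.

The main non-thermal example in \cite{DNP} is the steady state reached when the interaction is switched on in a Bose--Einstein condensate (BEC). Its rapidity distribution is known exactly \cite{DWBC}, and \eqref{DNPresult} gives $S(0)=n/2$, where $n$ is the density. The whole function $S(k)$ is known at $c=\infty$ \cite{KSCCI,KCC}. At intermediate coupling it has been computed numerically for up to 64 particles \cite{DWBC}.

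In this paper we remove the restriction to small momentum for a family of GGEs that is dense in the space of one-particle weights. For the BEC steady state we obtain $S(k)$ explicitly for all $k$ and $c$. We know of no earlier formula of this kind for the Lieb--Liniger gas at finite coupling and density.

The method is to write the density matrix as a finite product of Baxter operators and then exchange the two directions of the resulting network. This is the quantum transfer matrix idea, which was applied to GGEs of spin chains in \cite{PozsgayGGE,FE,IQ}. Baxter operators built as traces over an oscillator, and their Wronskian relation, go back to \cite{BLZ}; see also \cite{BLMS}, and \cite{Korff} for $q$-bosons. The polynomial Baxter operator of the model \eqref{H} was studied in \cite{Tsvetkov,BD}. We use a second, non-polynomial one, written in continuous matrix product form \cite{VC,MK}, and prove the property that we need.

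Section~\ref{sec:summary} states the results. Section~\ref{sec:model} introduces the ensembles and the Baxter operator. Section~\ref{sec:general} derives the general formula and section~\ref{sec:BEC} solves the BEC case. The technical proofs are in appendices~\ref{app:Q}, \ref{app:spec} and~\ref{app:Bessel}.

\section{Summary of results}\label{sec:summary}

We consider the grand canonical ensemble in which the eigenstate with rapidities $\{\lambda_j\}$ has weight $\prod_jf(\lambda_j)$, with
\begin{equation}\label{f}
f(\lambda)=\frac{z}{\prod_{i=1}^M|\alpha_i+i\lambda|^2},\qquad z>0,\quad \re\alpha_i>0 .
\end{equation}
The inverse of any non-constant, strictly positive polynomial has this form. Such functions approximate uniformly any positive continuous weight that vanishes at infinity. With $\hat\rho(x)$ the density operator, we define in the limit $L\to\infty$
\begin{equation}\label{defS}
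g_2(x)=\frac{\langle:\!\hat\rho(x)\hat\rho(0)\!:\rangle}{n^2},\qquad
S(k)=n+n^2\int_{-\infty}^\infty\rd x\,e^{ikx}\big(g_2(x)-1\big).
\end{equation}
The local correlator $g_K$ is the limit of $\langle:\!\hat\rho(x_1)\cdots\hat\rho(x_K)\!:\rangle/n^K$ as all points merge.

\paragraph{General formula.}
Take $M$ oscillators $a_i$, with occupation numbers $\hat m_i=a_i^\dagger a_i$, and set
\begin{equation}\label{h}
h=\sum_{i=1}^M\varepsilon_{\alpha_i}(\hat m_i)-\sum_{i=1}^{M-1}a_{i+1}^\dagger a_i,\qquad
\varepsilon_\alpha(m)=\alpha m+\frac c2\,m(m-1).
\end{equation}
The transfer operator acts on Hilbert--Schmidt operators $\sigma$ of these oscillators:
\begin{equation}\label{L}
\cL\sigma=-h\sigma-\sigma h^\dagger+z\,a_1^\dagger\sigma a_1+a_M\sigma a_M^\dagger .
\end{equation}
Let $\cJ$ be any one of its terms $\cJ_i\sigma=a_{i+1}^\dagger a_i\sigma$ (for $i<M$) or $\cJ_M\sigma=a_M\sigma a_M^\dagger$.

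We prove that $\cL$ has a simple real eigenvalue $r$, and that the rest of its spectrum lies in $\re s\le r-\Delta$ for some $\Delta>0$. Let $|\Omega\rangle$ and $\langle\ell|$ be the right and left eigenvectors, with $\langle\ell|\Omega\rangle=1$. Then for $x_1<\dots<x_K$
\begin{equation}\label{Kpoint}
\langle:\!\hat\rho(x_1)\cdots\hat\rho(x_K)\!:\rangle
=\langle\ell|\cJ e^{(x_K-x_{K-1})(\cL-r)}\cJ\cdots\cJ e^{(x_2-x_1)(\cL-r)}\cJ|\Omega\rangle .
\end{equation}
In particular $n=\langle\ell|\cJ|\Omega\rangle$, and for every real $k$
\begin{equation}\label{Sgeneral}
\boxed{\;S(k)=n+2\re\,\langle\ell|\cJ\,\frac1{r+ik-\cL}\,(\cJ-n)|\Omega\rangle .\;}
\end{equation}
Hence $S(k)$ is meromorphic in the complex plane and analytic for $|\operatorname{Im}k|<\Delta$. Its value at $k=0$ reproduces \eqref{DNPresult}.

\paragraph{The BEC steady state.}
This state corresponds to the weight $f(\lambda)\propto1/[\lambda^2(\lambda^2+c^2/4)]$ \cite{DWBC,DNP}. It is the case $M=2$, $\alpha_1=c/2$, $\alpha_2\to0^+$ of \eqref{f}. Put
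\begin{equation}
\gamma=\frac cn,\qquad \eta=\frac1{\sqrt\gamma},\qquad \kappa=\frac{ik}c,\qquad I_j=I_j(8\eta),
\end{equation}
where $I_j$ is the modified Bessel function. Define the continued fractions
\begin{equation}\label{xi}
\xi_j=\frac{\eta}{D_j+\eta\,\xi_{j+1}}
=\cfrac{\eta}{D_j+\cfrac{\eta^2}{D_{j+1}+\cfrac{\eta^2}{D_{j+2}+\cdots}}},\qquad
D_j=\frac\kappa j+\frac{j-1}4 .
\end{equation}
For all real $k$ and all $\gamma>0$ we find
\begin{equation}\label{SBEC}
\boxed{\;\frac{S(k)}n=\frac12+\frac2{I_1}\re\bigg[\kappa\,\xi_1I_0+\frac{\kappa^2}\eta\sum_{j=1}^\infty\frac{(-1)^{j-1}}j\,\xi_1\xi_2\cdots\xi_j\,I_j\bigg].\;}
\end{equation}
The terms decrease like $C^j/(j!)^2$. The local correlators are
\begin{equation}\label{gK}
\boxed{\;g_K=\frac{I_{2K-1}(8/\sqrt\gamma)}{I_1(8/\sqrt\gamma)},\qquad K=1,2,3,\dots\;}
\end{equation}
Expanding \eqref{SBEC} gives the correction left open in \eqref{DNPresult},
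\begin{equation}\label{k2}
\frac{S(k)}n=\frac12+\frac{k^2}{c^2}\,\frac{2}{\eta I_1^3}\sum_{j=1}^\infty\frac{(-1)^{j-1}}j\,I_{j-1}\big(I_0I_{j-1}-I_1I_j\big)+O(k^4).
\end{equation}
Finally, for $\gamma>32$,
\begin{equation}\label{tail}
g_2(x)=1-\frac{16}{\gamma\,I_1(8/\sqrt\gamma)\,J_1(8/\sqrt\gamma)}\,e^{-4n|x|}+O\big(e^{-c|x|/4}\big),
\end{equation}
where $J_1$ is the ordinary Bessel function. In this range the correlation length is exactly $1/(4n)$, with no correction in $1/\gamma$.

Equations \eqref{Kpoint}--\eqref{tail} are derived for the ensembles \eqref{f} from the completeness of the Bethe states, with no assumption on form factors. That the limiting ensemble describes the gas long after the quench is the standard conclusion of the quench action method \cite{CE,DWBC}. We take this as given, as is done in \cite{DNP}.

\section{The Lieb--Liniger model and its Baxter operator}\label{sec:model}

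\subsection{Eigenstates and ensembles}

We regard a bosonic wave function as a function of ordered sets $X=\{x_1<\dots<x_N\}\subset[0,L)$, and write $\int\rd X$ for the integral over such sets. The Bethe wave functions are
\begin{equation}
\psi(x_1,\dots,x_N)=\sum_{\pi\in S_N}A_\pi\,e^{i\sum_j\lambda_{\pi(j)}x_j},
\end{equation}
with real rapidities. They satisfy
\begin{align}
(\partial_{j+1}-\partial_j-c)\,\psi\big|_{x_{j+1}=x_j}&=0,\label{contact}\\
\psi(x_1,\dots,x_{N-1},L)&=\psi(0,x_1,\dots,x_{N-1}),\label{periodic}
\end{align}
and form an orthogonal basis of the $N$-particle space \cite{Dorlas}. The ensemble is
\begin{equation}\label{GGE}
\varrho=\frac1Z\sum_{N\ge0}\sum_{\boldsymbol\lambda}\prod_{j=1}^Nf(\lambda_j)\,|\boldsymbol\lambda\rangle\langle\boldsymbol\lambda| .
\end{equation}
To compare with earlier work, recall its thermodynamic description \cite{YY,MC}. The filling function is $1/(1+e^{\epsilon})$, where
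\begin{equation}\label{GTBA}
\epsilon(\lambda)=-\log f(\lambda)-\int\frac{\rd\lambda'}{2\pi}\frac{2c}{(\lambda-\lambda')^2+c^2}\log\big(1+e^{-\epsilon(\lambda')}\big),
\end{equation}
and the pressure is $\lim L^{-1}\log Z=\int\frac{\rd\lambda}{2\pi}\log(1+e^{-\epsilon})$.

\subsection{The Baxter operator}

Let $a$ be one oscillator and $\hat m=a^\dagger a$. Given two sets $X,Y$ of $N$ points, let $s_1<\dots<s_{2N}$ be the points of $X\cup Y$. Put $O_l=a$ if $s_l\in X$ and $O_l=a^\dagger$ if $s_l\in Y$. We define $Q(\alpha)$ by the integral kernel
\begin{equation}\label{Q}
Q(\alpha)(X,Y)=\tr\Big[e^{-(L-s_{2N})\varepsilon_\alpha(\hat m)}O_{2N}\cdots O_2\,e^{-(s_2-s_1)\varepsilon_\alpha(\hat m)}O_1\,e^{-s_1\varepsilon_\alpha(\hat m)}\Big].
\end{equation}
The oscillator absorbs particles at $Y$, carries them to the right and emits them at $X$. The trace converges because $\varepsilon_\alpha(m)$ grows quadratically.

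In appendix~\ref{app:Q} we prove that for $\re\alpha>0$ every Bethe state is an eigenvector of $Q(\alpha)$, with
\begin{equation}\label{Qeig}
Q(\alpha)|\boldsymbol\lambda\rangle=\frac{1+\delta}{\prod_{j=1}^N(\alpha+i\lambda_j)}\,|\boldsymbol\lambda\rangle,\qquad
|\delta|\le\frac1{e^{L\re\alpha}-1}.
\end{equation}
The bound does not depend on $N$ or on the state. In particular, all the $Q(\alpha)$ and their adjoints commute.

\section{Static structure factor at arbitrary momentum}\label{sec:general}

\subsection{The transfer operator}

Define
\begin{equation}
R=Q(\alpha_M)\cdots Q(\alpha_1),\qquad W=R\,z^NR^\dagger .
\end{equation}
By \eqref{Qeig}, $W$ is diagonal in the Bethe basis. Its eigenvalues equal $\prod_jf(\lambda_j)$ up to a relative error that is exponentially small in $L$, uniformly over all states. The expectation values of any positive operator in $\varrho$ and in $W/\Tr W$ therefore agree up to such an error. Normal-ordered products of densities are positive, so we may work with $W$.

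Give each factor of $R$ its own oscillator. In the product $Q(\alpha_{i+1})Q(\alpha_i)$, an intermediate particle at position $s$ inserts $a_{i+1}^\dagger a_i$ at $s$. Summing over the number and positions of these particles produces the Dyson series for the hopping term in \eqref{h}.\footnote{The operator $h$ is an open version of the discrete self-trapping chain \cite{KSS}.} Thus
\begin{equation}
R(X,Y)=\tr\mathcal K(X,Y),
\end{equation}
where $\mathcal K$ is the ordered product in \eqref{Q} with $h$ in place of $\varepsilon_\alpha(\hat m)$, with $a_M$ at the points of $X$ and with $a_1^\dagger$ at the points of $Y$.

The number $|\tr\mathcal K|^2$ is the trace of the map $\sigma\mapsto\mathcal K\sigma\mathcal K^\dagger$. Summing over $X$ and $Y$ produces a second Dyson series, in the last two terms of \eqref{L}:
\begin{equation}\label{Z}
\Tr W=\sum_N\int\rd X\,\rd Y\,z^N|\tr\mathcal K(X,Y)|^2=\Tr e^{L\cL}.
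\end{equation}
All these series converge absolutely. Indeed, replacing $\alpha_i$ by $\re\alpha_i$ makes every term non-negative and at least as large in modulus, and the resulting $e^{L\cL}$ is trace class by appendix~\ref{app:spec}.

Now insert the operator $O_\beta=\prod_je^{\beta(x_j)}$ in the trace. Placed to the left of $W$, it multiplies $\cJ_M$ at position $x$ by $e^{\beta(x)}$. Since the Baxter operators commute, cyclicity of the trace allows us to place it between $Q(\alpha_{i+1})$ and $Q(\alpha_i)$ instead. There it multiplies $\cJ_i$ by the same factor. Expanding in powers of $e^{\beta(x)}-1$ gives, for any of these choices of $\cJ$,
\begin{equation}\label{finiteL}
\frac{\Tr\big[W:\!\hat\rho(x_1)\cdots\hat\rho(x_K)\!:\big]}{\Tr W}
=\frac{\Tr\big[e^{(L-x_K)\cL}\cJ\cdots\cJ e^{(x_2-x_1)\cL}\cJ e^{x_1\cL}\big]}{\Tr e^{L\cL}} .
\end{equation}

\subsection{Thermodynamic limit}

Appendix~\ref{app:spec} shows that $\cL$ has a simple dominant eigenvalue $r$ with a gap, so that
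\begin{equation}\label{proj}
e^{L(\cL-r)}\longrightarrow|\Omega\rangle\langle\ell|
\end{equation}
exponentially fast. It also shows that the unbounded insertions $\cJ$ do not spoil this convergence. The limit of \eqref{finiteL} is then \eqref{Kpoint}. For $K=2$,
\begin{equation}
n^2\big(g_2(x)-1\big)=\langle\ell|\cJ e^{|x|(\cL-r)}(\cJ-n)|\Omega\rangle .
\end{equation}
The vector $(\cJ-n)|\Omega\rangle$ is annihilated by $\langle\ell|$, so this real function decays exponentially. Its Fourier transform is \eqref{Sgeneral}.

By \eqref{Z}, $r$ is the pressure. Multiplying $\cJ$ by a constant $e^\beta$ is the same as replacing $z$ by $ze^\beta$. Perturbation theory for the simple eigenvalue $r$ therefore gives
\begin{equation}
z\partial_zr=n,\qquad (z\partial_z)^2r=n+2\langle\ell|\cJ(r-\cL)^{-1}(\cJ-n)|\Omega\rangle=S(0).
\end{equation}
So $S(0)$ is the generalized compressibility. Evaluated with \eqref{GTBA}, this is \eqref{DNPresult}.

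\subsection{Lorentzian weights}

For $M=1$ and real $\alpha$, the operator $\cL$ is tridiagonal on states $\sigma=\sum_m\sigma_m|m\rangle\langle m|$:
\begin{equation}
(\cL\sigma)_m=-2\varepsilon_\alpha(m)\,\sigma_m+zm\,\sigma_{m-1}+(m+1)\,\sigma_{m+1}.
\end{equation}
Its dominant eigenvalue has the expansion
\begin{equation}
r=\frac z{2\alpha}+z^2\Big[\frac1{2\alpha^2(2\alpha+c)}-\frac1{8\alpha^3}\Big]+O(z^3).
\end{equation}
Iterating \eqref{GTBA} with $f=z/(\lambda^2+\alpha^2)$ gives the same two coefficients, which checks the construction.

The value $\alpha=c/2$ is special. There $\Omega_m\propto(z/c)^m/m!$ and $\cJ\Omega=(z/c)\Omega$. The particle positions then form a Poisson process, and $S(k)=n$ for all $k$. The same value of $\alpha$ occurs in the BEC weight, and we exploit this next.

\section{The steady state after the BEC quench}\label{sec:BEC}

In this section $c=1$. The saddle point equation of \cite{DWBC} is \eqref{GTBA} with
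\begin{equation}
f(\lambda)=\frac{\tau^2}{\lambda^2(\lambda^2+1/4)} .
\end{equation}
We take $M=2$, $z=\tau^2$, $\alpha_1=1/2$, and let $\alpha_2\to0^+$ after $L\to\infty$. The results of appendix~\ref{app:spec} hold for all complex $\alpha_i$, and $\cL$ is analytic in $\alpha_2$. The limit is therefore obtained by setting $\alpha_2=0$ in \eqref{Kpoint} and \eqref{Sgeneral}. We write $\eta=\sqrt\tau$. The relation $\tau=n$ will come out of the calculation.

\subsection{Elimination of the first oscillator}

Let $\sigma_\theta$ be the projector on the coherent state of $a_1$ with eigenvalue $\tau e^{i\theta}$. We have $\tau^2a_1^\dagger\sigma_\theta a_1=\hat m_1\sigma_\theta\hat m_1$ and $\varepsilon_{1/2}(m)=m^2/2$. The terms of $\cL$ that involve only the first oscillator thus act as a diffusion of the phase:\footnote{This parallels the stationarity of Brownian motion for the Kardar--Parisi--Zhang equation \cite{BG}, whose replicas form the attractive gas.}
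\begin{equation}\label{diff}
-\tfrac12\hat m_1^2\sigma_\theta-\tfrac12\sigma_\theta\hat m_1^2+\tau^2a_1^\dagger\sigma_\theta a_1
=-\tfrac12\big[\hat m_1,[\hat m_1,\sigma_\theta]\big]=\tfrac12\partial_\theta^2\sigma_\theta .
\end{equation}
Consider the space with orthogonal basis $u^pv^q$, $p,q\ge0$, where $\|u^pv^q\|^2=p!\,q!$. Define the bounded injective map
\begin{equation}
\iota(u^pv^q)=\int_0^{2\pi}\frac{\rd\theta}{2\pi}\,e^{i(p-q)\theta}\,\sigma_\theta\otimes(a_2^\dagger)^p|0\rangle\langle0|a_2^q .
\end{equation}
Integrating \eqref{diff} by parts gives a factor $-(p-q)^2/2$. The hopping terms become multiplication by $\tau u$ and $\tau v$. Hence $\cJ_1\iota=\iota\,\tau u$ and $\cL\iota=\iota\cL_0$, with
\begin{equation}\label{L0}
\cL_0\,u^pv^q=\tau(u+v)\,u^pv^q+pq\,u^{p-1}v^{q-1}-\Big(p^2+q^2-pq-\frac{p+q}2\Big)u^pv^q .
\end{equation}

The first paragraph of appendix~\ref{app:spec} applies equally to $\cL_0$, so $e^{x\cL_0}$ is compact. Since $\iota$ is injective, every eigenvalue of $\cL_0$ is an eigenvalue of $\cL$, with at most the same multiplicity. The operator $\iota(1)$ dominates a positive multiple of the vacuum projector, so $\langle\ell|\iota(1)\rangle>0$. Then $e^{x(\cL-r)}\iota(1)$ does not decay, and $r$ is also the simple dominant eigenvalue of $\cL_0$.

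Its right eigenvector $\omega\propto\lim_{x\to\infty}e^{x(\cL_0-r)}1$ has non-negative coefficients, because the off-diagonal entries in \eqref{L0} are non-negative. We can therefore evaluate \eqref{Kpoint} with $\cL_0$, $\omega$ and $\cJ=\tau u$.

\subsection{Local correlators}

For $j\ge0$ define linear functionals $\Lambda_j$ by
\begin{equation}\label{Lambda}
\Lambda_j(u^pv^q)=q\,I_{j+2p-2q}(4\eta)+\eta\,I_{j+2p-2q-1}(4\eta).
\end{equation}
These numbers are positive, grow at most linearly in $q$, and vanish as $j\to\infty$. Since the basis vectors have factorial norms, the $\Lambda_j$ are bounded, lie in the domain of the adjoint of $\cL_0$, and tend to zero in norm.

The key fact is that this family is closed under both operators that enter \eqref{Kpoint}:
\begin{align}
\Lambda_j\,u&=\Lambda_{j+2},\label{shift}\\
\Lambda_j\,(\cL_0-2\tau)&=-\frac{j(j-1)}4\Lambda_j+j\eta\,(\Lambda_{j-1}-\Lambda_{j+1})\equiv(\cM\Lambda)_j .\label{closure}
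\end{align}
The first relation is immediate, and the second is proved in appendix~\ref{app:Bessel}. For $j=0$ the right side of \eqref{closure} vanishes, so $\Lambda_0$ is a left eigenvector with eigenvalue $2\tau$. Positivity gives $\Lambda_0(\omega)>0$. It follows that $r=2\tau$ and that $\Lambda_0$ is the dominant left eigenvector.

We never need $\omega$ itself. The numbers $b_j=\Lambda_j(\omega)/\Lambda_0(\omega)$ obey $\cM b=0$, that is
\begin{equation}\label{brec}
\eta\,(b_{j-1}-b_{j+1})=\frac{j-1}4\,b_j,\qquad j\ge1 .
\end{equation}
This is the Bessel recurrence at argument $8\eta$. Its solutions are spanned by $I_{j-1}(8\eta)$ and $(-1)^jK_{j-1}(8\eta)$, and the second one is unbounded in $j$. With $b_0=1$ and $I_{-1}=I_1$ we get
\begin{equation}\label{b}
b_j=\frac{I_{j-1}(8\eta)}{I_1(8\eta)} .
\end{equation}
By \eqref{Kpoint} and \eqref{shift}, $n^Kg_K=\tau^Kb_{2K}$. For $K=1$ this gives $n=\tau$, a relation obtained in \cite{DWBC} by numerical integration. For general $K$ it gives \eqref{gK}.

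\subsection{Static structure factor}

For $x\ge0$ let
\begin{equation}
\phi_j(x)=\frac{\Lambda_j\big(e^{x(\cL_0-2\tau)}u\,\omega\big)}{\Lambda_0(\omega)} .
\end{equation}
Then $g_2(x)=\phi_2(x)$, $\phi'=\cM\phi$ and $\phi_j(0)=b_{j+2}$. Write $b^{(l)}$ for the shifted sequence $b^{(l)}_j=b_{j+l}$. For $\re\kappa>0$, the Laplace transforms $F_j=\int_0^\infty\rd x\,e^{-\kappa x}\phi_j(x)$ are bounded in $j$ and satisfy
\begin{equation}\label{Feq}
(\kappa-\cM)F=b^{(2)} .
\end{equation}

It is convenient to pass to the sequence
\begin{equation}\label{Phi}
\Phi=\frac1\kappa\Big[b^{(1)}+\eta\Big(\frac b\kappa-F\Big)\Big].
\end{equation}
Equation \eqref{brec} implies $\cM b^{(1)}=\eta\,(b-b^{(2)})$, and therefore
\begin{equation}\label{Phieq}
(\kappa-\cM)\Phi=b^{(1)} .
\end{equation}
The rows $j=0,1$ of \eqref{Feq} give $F_0=1/\kappa$ and $\eta(F_2-1/\kappa)=b_3-\kappa F_1$. We eliminate $F_1$ with \eqref{Phi} and use $\eta(b_1-b_3)=1/4$. The result is
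\begin{equation}\label{F2}
\tau\Big(F_2-\frac1\kappa\Big)=\kappa^2\Phi_1-\kappa-\frac14 .
\end{equation}

It remains to find $\Phi_1$. For $\re\kappa\ge-1/4$ and $j\ge2$ we have $\re D_j\ge1/8$. The map $\xi\mapsto\eta/(D_j+\eta\xi)$ then sends the right half-plane into itself, with Lipschitz constant at most $(\eta/\re D_j)^2$, which tends to zero with $j$. So the continued fractions \eqref{xi} with $j\ge2$ converge, are analytic in $\kappa$, and satisfy
\begin{equation}\label{xibound}
\re\xi_j>0,\qquad|\xi_j|\le\frac\eta{\re D_j}=O(1/j).
\end{equation}
They are the only solution of the recursion in \eqref{xi} with positive real parts. It also follows that $\xi_1=\eta/(\kappa+\eta\xi_2)$ is regular for $\re\kappa\ge0$.

Put $\chi_0=1$ and $\chi_j=(-1)^j\xi_1\cdots\xi_j$. This sequence decays factorially, and by \eqref{xi} it obeys $D_j\chi_j=\eta(\chi_{j+1}-\chi_{j-1})$. Equation \eqref{Phieq} reads
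\begin{equation}
\Phi_0=\frac{b_1}\kappa,\qquad D_j\Phi_j+\eta\,(\Phi_{j+1}-\Phi_{j-1})=\frac{b_{j+1}}j\quad(j\ge1).
\end{equation}
Multiply by $\chi_j$ and sum over $j\ge1$. On the left only the boundary terms $-\eta\Phi_1-\eta\chi_1\Phi_0$ survive, so
\begin{equation}\label{Phi1}
\kappa^2\Phi_1=\frac1{I_1}\bigg[\kappa\,\xi_1I_0+\frac{\kappa^2}\eta\sum_{j\ge1}\frac{(-1)^{j-1}}j\,\xi_1\cdots\xi_j\,I_j\bigg].
\end{equation}
By \eqref{defS}, $S(k)/n=1+2\tau\re(F_2-1/\kappa)$ at $\kappa=ik$. Inserting \eqref{F2} and \eqref{Phi1} proves \eqref{SBEC}.

At $\kappa=0$ the recursion is solved by $\xi_j=I_{j-1}/I_{j-2}$, so that $\xi_1\cdots\xi_j=I_{j-1}/I_1$. Differentiating \eqref{xi} gives $\xi_j'=-\xi_j^2\big(1/(j\eta)+\xi_{j+1}'\big)$, and by iteration
\begin{equation}\label{xiprime}
\xi_1'=-\frac1\eta\sum_{j\ge1}\frac{(-1)^{j-1}}j(\xi_1\cdots\xi_j)^2 .
\end{equation}
Substituting these in \eqref{SBEC} gives \eqref{k2}.

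\subsection{Large distances}

At $\kappa_0=-4\tau$ the recursion has the elementary solution $\xi_j=4\eta/(j-1)$ for $j\ge2$. It gives $\kappa_0+\eta\xi_2=0$, so $\kappa_0$ is a pole of $\xi_1$.

Assume now $\tau<1/32$. In the half-plane $\re\kappa\ge-1/4$ we have $|\eta\xi_2|\le8\tau<1/4$. By Rouch\'e's theorem $\kappa+\eta\xi_2$ has exactly one zero there, which must be $\kappa_0$. Iterating the derivative as in \eqref{xiprime},
\begin{equation}
1+\eta\,\xi_2'(\kappa_0)=\sum_{j\ge1}\frac{(-1)^{j-1}(4\eta)^{2j-2}}{(j-1)!\,j!}=\frac{J_1(8\eta)}{4\eta}.
\end{equation}
The residue of $\xi_1$ is thus $4\tau/J_1(8\eta)$. In \eqref{Phi1} it is multiplied by
\begin{equation}
\frac{\kappa_0}{I_1}\sum_{j\ge0}\frac{(-4\eta)^j}{j!}I_j(8\eta)=\frac{\kappa_0}{I_1},
\end{equation}
where the sum equals one by the power series of $I_j$. By \eqref{F2}, the residue of $F_2$ at $\kappa_0$ is $-16\tau/(I_1J_1)$.

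Since $e^{x\cL_0}$ is compact, $g_2(x)$ is a finite sum of eigenvalue contributions plus a remainder $O(e^{-x/4})$. The only poles of $F_2$ with $\re\kappa\ge-1/4$ are $0$ and $\kappa_0$. This proves \eqref{tail}.

\subsection{Comparison with known limits}

Equation \eqref{SBEC} gives $S(0)=n/2$ at every coupling, in agreement with \cite{DNP}.

For $\gamma\to\infty$ at fixed $k/n$ we have $\xi_1\simeq\eta/(\kappa+4\tau)$ and $I_0/I_1\simeq1/(4\eta)$, and the series is negligible. Then
\begin{equation}
\frac{S(k)}n\to1-\frac{8n^2}{k^2+16n^2},
\end{equation}
which is the transform of $g_2(x)=1-e^{-4n|x|}$ found in \cite{KSCCI,KCC}.

The limits of \eqref{gK} are
\begin{equation}
g_K\simeq\frac{(16/\gamma)^{K-1}}{(2K-1)!}\quad(\gamma\to\infty),\qquad
g_K\simeq1-\frac{K(K-1)}4\sqrt\gamma\quad(\gamma\to0).
\end{equation}
They contain the four asymptotic forms reported in \cite{DWBC}. These are $g_2\simeq8/(3\gamma)$ and $g_3\simeq32/(15\gamma^2)$ at strong coupling, and $g_2\simeq1-\sqrt\gamma/2$ and $g_3\simeq1-3\sqrt\gamma/2$ at weak coupling.

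There is also a check at arbitrary coupling. The contact condition \eqref{contact} requires $g_2'(0^+)=c\,g_2(0)$. From $\phi'=\cM\phi$ and \eqref{brec} we indeed get
\begin{equation}
\phi_2'(0)=-\tfrac12b_4+2\eta\,(b_3-b_5)=b_4=\phi_2(0).
\end{equation}

\section{Conclusion}

We have extended the zero momentum result of \cite{DNP} to all momenta, and to all equal-time density correlators, for every GGE whose weight is an inverse polynomial. For the BEC steady state the transfer operator reduces to a three-term recurrence. This gives $S(k)$, all the $g_K$ and, for $\gamma>32$, the exact long-distance behaviour.

Two limitations should be stated. First, the thermal weight $e^{-\lambda^2/T}$ is not of the form \eqref{f}. It is the limit of $(1+\lambda^2/MT)^{-M}$ as $M\to\infty$, but we have not proved that this limit commutes with $L\to\infty$. Second, the method gives equal-time correlators only, so the dynamic structure factor at finite momentum is not obtained.

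The bound $\gamma>32$ in \eqref{tail} comes from a crude estimate. The amplitude in \eqref{tail} first diverges at a zero of $J_1$, near $\gamma=4.36$. This suggests that another pole takes over there, but we have not shown it.

\begin{appendix}

\section{Eigenvalues of the Baxter operator}\label{app:Q}

Fix a Bethe function $\psi$ and let $P(\alpha)=\prod_j(\alpha+i\lambda_j)$. We first prove the Wronskian relation
\begin{equation}\label{wronskian}
P(\alpha)\,Q(\alpha)\psi-e^{-\alpha L}P(\alpha-c)\,Q(\alpha+c)\psi=\psi .
\end{equation}

\paragraph{Matrix product form of $\psi$.}
Let $V_l$ be the space of linear combinations of the functions $\exp(i\sum_{j\le l}\lambda_{\pi(j)}y_j)$, $\pi\in S_N$, that satisfy \eqref{contact} in the variables $y_1,\dots,y_l$. Set $V_0=\mathbb C$ and $V=\bigoplus_{l=0}^NV_l$. On this finite-dimensional space let $G=\sum_j\partial_j$. Let $C:V_l\to V_{l-1}$ set the first variable to zero, with $C=0$ on $V_0$. Then
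\begin{equation}\label{mps}
\psi(Y)=e^{(L-y_N)G}C\cdots Ce^{(y_2-y_1)G}Ce^{y_1G}\psi .
\end{equation}
The operator $C'=[C,G]$ differentiates in the first variable and then sets it to zero. The contact condition therefore reads
\begin{equation}\label{serre}
[C',C]=c\,C^2 .
\end{equation}
Replacing each $C$ in \eqref{mps} by $\alpha C+C'$ gives $\prod_j(\alpha+\partial_j)\psi(Y)=P(\alpha)\psi(Y)$.

\paragraph{An intertwining relation.}
On the tensor product of the oscillator space with $V$ define
\begin{align}
\mathcal G&=-\varepsilon_\alpha(\hat m)+G+a^\dagger(\alpha C+C'),\\
\tilde{\mathcal G}&=-\alpha-\varepsilon_{\alpha+c}(\hat m)+G+a^\dagger\big((\alpha-c)C+C'\big).
\end{align}
Let $U=e^{(L-x_N)\mathcal G}a\cdots a\,e^{x_1\mathcal G}$, and let $\tilde U$ be the same product built from $\tilde{\mathcal G}$. We use the basis in which $a|m\rangle=|m-1\rangle$ and $a^\dagger|m\rangle=(m+1)|m+1\rangle$. The matrix elements $U_{m,m'}$ are operators on $V$.

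The Dyson expansion in the terms containing $a^\dagger$ terminates, because $C$ and $C'$ lower $l$. It shows that the left side of \eqref{wronskian}, evaluated at $X$, is $\Delta_0$, where
\begin{equation}
\Delta_l=\sum_{m\ge0}\big(U_{m,m+l}-\tilde U_{m,m+l}\big)C^l\psi .
\end{equation}
These sums converge by the quadratic growth of $\varepsilon_\alpha$, and $\Delta_l=0$ for $l>N$.

Using $\varepsilon_\alpha(m+1)=\alpha+\varepsilon_{\alpha+c}(m)$ we compute
\begin{align}
a\mathcal G-\tilde{\mathcal G}a&=(\alpha+c\hat m)C+C',\\
C\mathcal G-\tilde{\mathcal G}C&=(\alpha+c\hat m)C+C'+a^\dagger\big(cC^2-[C',C]\big).
\end{align}
By \eqref{serre} the two right sides are equal, so $(a-C)\mathcal G=\tilde{\mathcal G}(a-C)$. Hence $(a-C)U=\tilde U(a-C)$, or in components
\begin{equation}\label{components}
U_{m+1,m'}-\tilde U_{m,m'-1}=C\,U_{m,m'}-\tilde U_{m,m'}\,C .
\end{equation}
Moreover, $\mathcal G$ and $a$ preserve the kernel of $a-C$. This kernel consists of the vectors $\sum_m|m\rangle\otimes C^m\varphi$, on which they act as $\varphi\mapsto G\varphi$ and $\varphi\mapsto C\varphi$. Taking the component $m=0$ and using \eqref{mps},
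\begin{equation}\label{kernel}
\sum_{l=0}^NU_{0,l}\,C^l\psi=\psi(X).
\end{equation}

\paragraph{Periodicity.}
The number $CU_{m,m+l+1}C^l\psi$ is an integral of $\psi(0,\dots,0,y_1,\dots,y_{N-l-1},L)$ and its $y$-derivatives, with $l$ arguments at zero. The number $U_{m,m+l+1}C^{l+1}\psi$ is the same integral with the argument $L$ replaced by one more zero in front. By \eqref{periodic} they are equal.

Now set $m'=m+l+1$ in \eqref{components}, apply both sides to $C^l\psi$ and sum over $m$. This gives
\begin{equation}
\Delta_l-U_{0,l}\,C^l\psi=\Delta_{l+1}.
\end{equation}
Summing over $l$ and using \eqref{kernel} yields $\Delta_0=\psi(X)$, which is \eqref{wronskian}.

\paragraph{Iteration.}
For $\re\alpha>0$ we solve \eqref{wronskian} for $Q(\alpha)\psi$ and iterate. The remainder tends to zero, since it carries a factor $e^{-L\varepsilon_\alpha(m)}$ and the kernels $Q(\alpha+mc)$ are bounded uniformly in $m$. Thus
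\begin{equation}
P(\alpha)\,Q(\alpha)\psi=\bigg[1+\sum_{m\ge1}e^{-L\varepsilon_\alpha(m)}\frac{P(\alpha-c)\,P(\alpha)}{P(\alpha+(m-1)c)\,P(\alpha+mc)}\bigg]\psi .
\end{equation}
For real $\lambda$ we have $|\alpha-c+i\lambda|\le|\alpha+c+i\lambda|$, and $|\alpha+mc+i\lambda|$ increases with $m\ge0$. Every fraction in the sum therefore has modulus at most one. Since $\re\varepsilon_\alpha(m)\ge m\re\alpha$, we obtain \eqref{Qeig}.

\section{Spectrum of the transfer operator}\label{app:spec}

In this appendix the $\alpha_i$ are arbitrary complex numbers. We write $\hat m=\sum_i\hat m_i$ and call its finite-dimensional eigenspaces levels. Let $\Pi$ be the projector on the vacuum $|\emptyset\rangle$.

\paragraph{Compactness.}
Let $\cN\sigma=\hat m\sigma+\sigma\hat m$. The part of $\cL$ quadratic in the occupation numbers is at most $-c\,\cN^2/4M$. Every other term is bounded by a multiple of $1+\cN$ and changes $\cN$ by at most two. So for all real $t,t'$, the Hermitian part of $e^{t\cN}\cL e^{-t\cN}+t'\cN$ is bounded above, locally uniformly in $t$ and $t'$. Gr\"onwall's inequality then shows that $e^{t\cN}e^{x\cL}e^{-t\cN}$ is bounded for $x\ge0$, and that $e^{t\cN}e^{x\cL}$ is bounded for $x>0$. The same holds for the adjoint. Since $e^{-t\cN}$ is trace class for $t>0$, so is $e^{x\cL}$ for $x>0$, and so is any product $\cJ e^{y_1\cL}\cJ\cdots\cJ e^{x\cL}$ with $y_i\ge0$. In particular the spectrum is discrete, with finitely many eigenvalues in any right half-plane.

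The operator $\cL$ preserves the sectors $[\hat m,\sigma]=w\sigma$, $w\in\mathbb Z$. By its Dyson series, $e^{x\cL}$ maps positive operators to positive operators.

\paragraph{The sector $w=0$.}
Split this sector into $\mathbb C\,\Pi$ and the levels $m\ge1$. Let $\cL'$ be the block of $\cL$ on the second part, and $r'$ the largest real part of its eigenvalues. The semigroup $e^{x\cL'}$ is again compact and positive. Define
\begin{equation}
B_{\rm in}=z\,a_1^\dagger\Pi a_1,\qquad B_{\rm out}=a_M^\dagger\Pi a_M,\qquad
\varphi(x)=\tr\big(B_{\rm out}\,e^{x\cL'}B_{\rm in}\big)\ge0,
\end{equation}
and let $\Sigma(s)=\int_0^\infty\rd x\,e^{-sx}\varphi(x)$. By block inversion, the eigenvalues of $\cL$ with $\re s>r'$ are the zeros of $s-\Sigma(s)$. The vacuum matrix element of the resolvent is $1/(s-\Sigma(s))$.

We claim that $\int_0^1\rd x\,e^{x\cL'}B_{\rm in}$ is positive definite on each level $m\ge1$. It dominates a positive superposition of the projectors on the vectors $e^{-t_mh}a_1^\dagger\cdots e^{-t_1h}a_1^\dagger|\emptyset\rangle$, with the $t_i$ ranging over an open set. By analyticity, their span is invariant under $h$. By induction on $m$, it contains $a_1^\dagger$ applied to the whole of level $m-1$. The identity
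\begin{equation}
a_{i+1}^\dagger=a_i^\dagger(h+\alpha_i+c\,\hat m_i)-h\,a_i^\dagger
\end{equation}
then shows that it contains every $a_i^\dagger$ applied to level $m-1$, and hence all of level $m$. The same argument, with the oscillators in reverse order, applies to $B_{\rm out}$ and the adjoint of $\cL'$.

It follows that $\varphi\not\equiv0$. It also follows that for positive $A,B$ supported on single levels,
\begin{equation}\label{dom}
0\le\tr\big(A\,e^{x\cL'}B\big)\le C_{A,B}\int_0^1\!\!\int_0^1\rd y\,\rd y'\,\varphi(x+y+y').
\end{equation}
Suppose that $r'\ge0$ and that $\Sigma(s)$ stays bounded as $s\downarrow r'$. By \eqref{dom}, the matrix elements of the resolvent of $\cL'$ between such $A$ and $B$ would be bounded in $\re s>r'$. This is impossible, because these operators span a dense subspace and the resolvent has a pole on the line $\re s=r'$. So either $\Sigma(s)\to\infty$ as $s\downarrow r'$, or $r'<0$ and $\Sigma(0)>0$.

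In both cases the decreasing function $\Sigma$ has a unique fixed point $r>\max(r',0)$. If $s=\Sigma(s)$ and $\re s\ge r$, then $|s|\le\Sigma(r)=r$, which forces $s=r$. The zero is simple since $\Sigma'(r)<0$. Thus $r$ is simple and strictly dominant in this sector, and
\begin{equation}\label{vac}
\tr\big(\Pi\,e^{L\cL}\Pi\big)\simeq\zeta\,e^{rL},\qquad\zeta=\frac1{1-\Sigma'(r)}>0 .
\end{equation}
The eigenvectors $\Omega$ and $\ell$ can be chosen positive, because the semigroup is positive. By \eqref{vac}, $\langle\ell|\Pi\rangle>0$.

\paragraph{The sectors $w\neq0$.}
Let $t_m$ be the trace of $\mathcal K(X,Y)$ over level $m$. Let $Z_w(L)$ be the trace of $e^{L\cL}$ over sector $w$. As in \eqref{Z}, for $w\ge0$,
\begin{equation}
Z_w=\sum_Nz^N\int\rd X\,\rd Y\sum_{m\ge0}t_{m+w}\,\overline{t_m},\qquad Z_{-w}=\overline{Z_w}.
\end{equation}
For $w\ge1$ we have $\sum_m|t_{m+w}t_m|\le\sum_m|t_m|^2-\frac12|t_0|^2$. With \eqref{vac} this gives
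\begin{equation}
\limsup_{L\to\infty}e^{-rL}|Z_w(L)|\le1-\zeta/2<1 .
\end{equation}
Let $r_w$ be the largest real part of an eigenvalue in sector $w$. Up to a vanishing error, $e^{-r_wL}Z_w(L)$ is a finite sum of oscillating exponentials with positive integer coefficients. Its mean square is therefore at least one, and so $r_w<r$.

Only finitely many eigenvalues lie in any right half-plane. Hence there is a gap below $r$, and \eqref{proj} follows.

\section{The Bessel identity}\label{app:Bessel}

Here we prove \eqref{closure}. In this appendix $I_\nu=I_\nu(4\eta)$, $d=p-q$ and $\nu=j+2d$. The Bessel recurrence is
\begin{equation}\label{rec}
2\eta\,(I_{\nu-1}-I_{\nu+1})=\nu I_\nu .
\end{equation}
Applying it twice gives
\begin{equation}
T_\nu\equiv\eta^2\,(I_{\nu+2}-2I_\nu+I_{\nu-2})=\frac{\nu(\nu+1)}4I_\nu-\eta I_{\nu-1}.
\end{equation}
We evaluate $\Lambda_j$ on $(\cL_0-2\tau)u^pv^q$. The term $\tau(u+v-2)$ contributes
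\begin{equation}
qT_\nu+\eta T_{\nu-1}+\eta^2I_{\nu-2}.
\end{equation}
The other two terms of \eqref{L0} together contribute
\begin{equation}
-q\Big(d^2+\frac d2\Big)I_\nu+\eta\Big(q-d^2+\frac d2\Big)I_{\nu-1}.
\end{equation}
The sum is
\begin{equation}
qI_\nu\Big[\frac{\nu(\nu+1)}4-d^2-\frac d2\Big]+\eta I_{\nu-1}\Big[\frac{\nu(\nu-1)}4-d^2+\frac d2\Big].
\end{equation}
Substituting $d=(\nu-j)/2$ turns it into
\begin{equation}
-\frac{j(j-1)}4\big(qI_\nu+\eta I_{\nu-1}\big)+\frac j2\big(q\nu I_\nu+\eta(\nu-1)I_{\nu-1}\big).
\end{equation}
By \eqref{rec}, the last term equals $j\eta\,(\Lambda_{j-1}-\Lambda_{j+1})(u^pv^q)$. This proves \eqref{closure}.

\end{appendix}

\end{document}
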